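\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}

\title{\bf Can backreaction rescue almost classical de Sitter?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Horer and Junghans excluded meta-stable dS vacua in several type IIA models with O8- and O6-planes, both classically and with 4-derivative corrections to the sources. Their instability arguments use the smeared approximation. We remove this assumption, enlarge the class of models and bound the tachyon mass. Our tool is a variational principle for scalar masses in warped backgrounds. In compactifications with O8/D8 sources and $F_0$, $F_2$, $H_3$ fluxes on an arbitrary manifold, every dS$_4$ solution generated by the 4-derivative terms has a mode with $m^2\le-\frac{210}{19}H^2$ at leading order in the corrections. We then study all compactifications with an internal factor that is wrapped by every source and carries no flux. Classically, any dS solution of this type has a mode with $m^2<-\frac76H^2$, however strong the warping. If the factor has constant curvature, stable dS remains excluded to all orders in local corrections, in the bulk as well as on the sources. We assume that the sources are described by their action and that the fluctuation problem is self-adjoint.
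\end{abstract}

\tableofcontents

\section{Introduction}

Whether string theory has meta-stable dS vacua is an open question. The classical-dS scenario \cite{Hertzberg,Silverstein} approaches it with few ingredients: 10D supergravity, fluxes, D-branes and O-planes. Most results in this scenario treat the sources as smeared, and little is known about stability once their backreaction is large. See \cite{Review} for a recent review.

C\'ordova, De Luca and Tomasiello proposed two models in which the backreaction can be computed. The first (CDT1) contains O8-planes \cite{CDT1}, and the second (CDT2) also contains O6-planes \cite{CDT2}. Both have numerical dS solutions, but with non-standard boundary conditions at the sources. With standard O8/D8 sources, classical dS is impossible \cite{CJ} (see also \cite{AB}). A possible open-string instability of the CDT1 solutions was studied in \cite{Bena}.

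Horer and Junghans \cite{HJ} asked whether 4-derivative corrections to the source actions improve the situation. They found no meta-stable dS in either model, nor in two families of generalizations called CDT1-like and CDT2-like. For the CDT2 model their argument includes the backreaction. Three cases were treated only in the smeared approximation: the corrected CDT1 and CDT1-like models, the classical CDT2-like models and the corrected CDT2-like models. To our knowledge, these cases have remained open. The restriction matters because, as \cite{HJ} points out, an O8-plane can backreact strongly while supergravity is still reliable.

The difficulty is the following. A deformation of a warped background must obey the constraint that determines the warp factor \cite{GM,Douglas,LR}. The warp factor has a gradient energy of the wrong sign, so solving its constraint tends to \emph{raise} the potential. A direction that is tachyonic in the smeared theory could therefore be stabilized.

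In this paper we settle all three cases, under the assumptions on the sources stated in Section \ref{sec:bc}. We obtain the following results for $d\ge4$ external dimensions and Hubble rate $H$. None of them assumes weak warping.
\begin{itemize}
\item Consider O8/D8 sources on any compact space, with $F_0$, $F_2$ and $H_3$ fluxes. A dS solution generated at the 4-derivative order has a tachyon obeying \eqref{bound8}. The analysis in \cite{HJ} allowed only $F_0$.
\item Call an internal factor $\kappa_n$ a \emph{spectator} if every source wraps it and no flux has legs along it. The CDT1, CDT2 and CDT2-like models all have one. Every classical dS solution with a spectator has a tachyon with $m^2<-\frac76H^2$. The remaining internal space and the arrangement of the sources are arbitrary.
\item For a spectator of constant curvature, stable dS is excluded to all orders in local corrections. For non-positive curvature there is no dS solution, and for positive curvature there is a tachyon.
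\end{itemize}
The main new ingredient is the deformation \eqref{trial}. It solves the warp-factor constraint exactly, and it lowers the potential in every dS background with a spectator.

We build on several earlier ideas. The warped potential is that of \cite{GM,Douglas}, and the role of constraints in the kinetic terms was explained in \cite{DT}. Holding the measure fixed is familiar from \cite{Perelman}. Scaling identities for the vacuum energy appear in \cite{GJZ1,GJZ2}, and the two-term scaling argument is that of \cite{HJ}. The instability of unwarped dS$_d\times S^n$ is well known \cite{BDM,CKP}, and variational mass bounds exist for one extra dimension \cite{FK,DaRold}. Test modes built from warp factors were used for vacuum Einstein metrics in \cite{GHP,BHM}. Our mode is a different one, and it works in the presence of a dilaton, fluxes and sources.

Section \ref{sec:pre} states our assumptions and two criteria for a tachyon. Section \ref{sec:o8} treats the O8/D8 models and Section \ref{sec:o6} the models with a spectator. We conclude in Section \ref{sec:concl}. Two derivations are given in the appendices.

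\section{Preliminaries}
\label{sec:pre}

\subsection{Type IIA supergravity}

We work in the string frame and drop the overall normalization of the action. The metric is
\begin{equation}
\dd s_{10}^2=\e^{2A(y)}\bar g_{\mu\nu}\dd x^\mu\dd x^\nu+g_{mn}(y)\dd y^m\dd y^n,\qquad \bar\R_{\mu\nu}=(d-1)H^2\bar g_{\mu\nu},
\end{equation}
with $4\le d\le 9$ and a compact connected internal space $M$. Spacetime-filling fluxes are dualized to internal ones, so the RR charges enter through the Bianchi identities. As in \cite{HJ}, we neglect worldvolume fluxes.

Minus the action per unit external volume is
\begin{equation}
I=\int_M\!\sqrt g\,\e^{dA-2\phi}\Big[-\R_M-|\nabla(dA-2\phi)|^2+d|\nabla A|^2-d(d-1)H^2\e^{-2A}+U\Big]+I_{\rm corr},
\label{I}
\end{equation}
where
\begin{equation}
U=\tfrac12|H_3|^2+\tfrac12\e^{2\phi}\sum_q|F_q|^2+\sum_iT_i\,\e^{\phi}\delta(\Sigma_i).
\end{equation}
The $T_i$ are the tensions of the O$p_i$-planes and D$p_i$-branes. The term $I_{\rm corr}$ contains local, generally covariant corrections. The leading ones are the 4-derivative couplings on the sources, with $\e^\phi F_q$ counted as one derivative. We will not need their coefficients.

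The equations of motion say that $I$ is stationary at fixed $H$. We write $Q=\frac12\delta^2I$ for the second variation, regarded as a symmetric bilinear form. We also define
\begin{equation}
\varrho=\sqrt g\,\e^{(d-2)A-2\phi},\qquad \N=\int_M\varrho .
\end{equation}
Classically, $\N$ is the coefficient of the $d$-dimensional Einstein--Hilbert term.

\subsection{Localized sources and boundary conditions}
\label{sec:bc}

We make two assumptions.

\begin{itemize}
\item[(A)] The solution makes $I$ stationary also under variations that do not vanish at the sources.
\end{itemize}
For O8/D8 sources at which the fields are finite, this is the usual set of junction conditions. For an O6$^-$-plane, it means that the boundary terms at the singular hole around it are those of the source action. This is the assumption used in \cite{HJ}, where it is argued to hold for small holes. The permissive boundary conditions of \cite{CDT2} do not satisfy it.

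\begin{itemize}
\item[(B)] The linearized equations define a self-adjoint problem with discrete spectrum, and the variations split orthogonally into gauge modes and their complement. Bounded rescalings of the worldvolume directions and constant rescalings of the fields are admissible variations.
\end{itemize}
On a smooth background this is standard elliptic theory. At a singular source it is a condition on the boundary behavior, and some condition of this kind is needed to define masses at all. The rescalings in (B) do not change the type of any singularity.

\subsection{Scalar masses beyond the smeared approximation}
\label{sec:mass}

We first set $I_{\rm corr}=0$. Let $X=(a,h_{mn},\delta\phi,\ldots)$ be a variation of $A$, $g_{mn}$, $\phi$, the internal form potentials and the D-brane positions. Let $\mathcal T$ be the space of variations that preserve $\varrho$ pointwise,
\begin{equation}
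(d-2)a+\tfrac12h^m{}_m-2\delta\phi=0 .
\label{T}
\end{equation}
On $\mathcal T$, the kinetic terms define the positive norm
\begin{equation}
\|X\|^2=\int_M\varrho\,\Big[(d-2)a^2+\tfrac14h_{mn}h^{mn}\Big]+\ldots
\label{norm}
\end{equation}
The dots are the positive kinetic terms of the form fields and D-branes. O-planes have no position modes, so their negative tension does not enter.

Let $f_A$ denote the variation that changes only $A$, by a function $f$. The linearized warp-factor constraint is
\begin{equation}
Q(X,f_A)=0\quad\text{for all }f.
\label{constraint}
\end{equation}
In App.~\ref{app:lin} we prove the following statement.

\begin{quote}
{\bf Tachyon Criterion:} \emph{Let $X$ satisfy \eqref{constraint} and $Q(X,X)<0$. Let $X_0\in\mathcal T$ be obtained from $X$ by changing only its component $a$. Then the linearized 10D equations have a physical scalar mode with}
\begin{equation}
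m^2\le\frac{Q(X,X)}{\|X_0\|^2}.
\label{criterion}
\end{equation}
\end{quote}
The criterion does not require a gap between $H$ and the Kaluza--Klein scale. It also spares us from solving the mixed Einstein equations.

We do not perturb form potentials with external legs. This is consistent in the two situations we need. In the first, $F_0$ is the only background flux, and the other forms decouple at linear order. In the second, the forms have internal legs along at most four directions. A perturbed field strength has at most one further, external, leg. The products $H_3\wedge F_4$ and $F_4\wedge F_4$ that could source the omitted components then vanish.

\subsection{Small corrections}
\label{sec:small}

To include $I_{\rm corr}$, we multiply the corrections by powers of a bookkeeping parameter $\epsilon$. We consider solutions that can be expanded in (possibly fractional) powers of $\epsilon$ around a classical solution, whose backreaction is kept exactly. The parameters of the classical action may depend on $\epsilon$. This includes solutions in which classical terms are tuned to nearly cancel.

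A classical tachyon survives for small $\epsilon$. The case to be analyzed is therefore a tachyon-free classical Minkowski solution that is lifted to $H^2>0$.

Suppose that a constant rescaling of the fields, with parameter $s$ and generator $Z\in\mathcal T$, acts as
\begin{equation}
I=\e^{-w_0s}I_0+\e^{-w_1s}I_1-d(d-1)H^2\hat\N+I_{\rm rest},\qquad w_0,w_1>0.
\label{two}
\end{equation}
Here $I_0$ and $I_1$ do not depend on $H$, and $\hat\N=\N(1+o(1))$ is invariant. We require two conditions on the solution as $\epsilon\to0$:
\begin{itemize}
\item[(i)] the first two derivatives of $I_{\rm rest}$ along $Z$ and along constant shifts of $A$ are $o(H^2)$;
\item[(ii)] $Q(Z,\cdot\,)=o(H)$.
\end{itemize}
Stationarity under $Z$ and under a constant shift of $A$ gives, up to $o(H^2)$,
\begin{equation}
w_0I_0+w_1I_1=0,\qquad I_0+I_1=(d-1)(d-2)H^2\N .
\label{stat}
\end{equation}
To the same accuracy,
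\begin{equation}
Q(Z,Z)=\tfrac12\big(w_0^2I_0+w_1^2I_1\big)=-\tfrac12w_0w_1(d-1)(d-2)H^2\N .
\label{QZZ}
\end{equation}

It remains to show that the other modes cannot undo this negative contribution. At $\epsilon=0$, condition (ii) makes $Z$ a null vector of $Q$. By App.~\ref{app:lin}, it is gauge equivalent to a massless scalar of norm at most $\|Z\|$. The massive modes and the non-constant modes of $A$ have an invertible quadratic action at $\epsilon=0$, modulo gauge transformations. We can thus solve for them order by order. This leaves a finite-dimensional problem for the massless scalars,
\begin{equation}
\big(\mathcal M-m^2K+\mathcal O(m^4)\big)c=0,\qquad \mathcal M=Q-Q\,Q_{\rm heavy}^{-1}\,Q ,
\end{equation}
where $K$ tends to the positive classical kinetic matrix.

The second term in $\mathcal M$ includes the response of the warp factor. In $\mathcal M(Z,Z)$ it is quadratic in $Q(Z,\cdot\,)$ and hence $o(H^2)$. Staying in the corrected Einstein frame may require adding to $Z$ a constant shift of $A$ of size $o(1)$. This changes $\mathcal M(Z,Z)$ by $o(H^2)$ as well, because all $H$-independent terms in $I$ scale uniformly under such a shift. The Rayleigh--Ritz principle now gives a mode with
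\begin{equation}
m^2\le-\frac{(d-1)(d-2)\,w_0w_1\,\N}{2\|Z\|^2}\,H^2\,\big(1+o(1)\big).
\label{small}
\end{equation}

\section{Models with $p_i=8$ sources}
\label{sec:o8}

In this section $M$ is arbitrary and all sources are O8-planes or D8-branes, of either sign of the charge. We allow $F_0$, $F_2$ and $H_3$ fluxes. This includes the CDT1 and CDT1-like models.

\subsection{Scalar potential}

Consider the rescaling
\begin{equation}
g_{mn}\to\e^{2s}g_{mn},\qquad \phi\to\phi-s,\qquad A\to A-\frac{12-d}{d-2}\,s ,
\label{Z8}
\end{equation}
with the forms and the source positions fixed. It preserves $\varrho$, and in the smeared limit it becomes the modulus $\beta=\e^s$ of \cite{HJ}. The shifts are constant, so each term in \eqref{I} has a definite weight for arbitrary field profiles.

The prefactor $\sqrt g\,\e^{dA-2\phi}$ scales as $\e^{-2(12-d)s/(d-2)}$. The curvature, gradient, $F_0^2$ and tension terms in the bracket scale as $\e^{-2s}$, and we collect them in $I_0$. The terms $|H_3|^2$ and $\e^{2\phi}|F_2|^2$ both scale as $\e^{-6s}$, and we call their integral $I_{\rm flux}\ge0$.

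Let $I_4$ be the sum of the 4-derivative source terms at $H=F_2=H_3=0$. Each derivative and each factor $\e^\phi F_0$ contributes $\e^{-s}$. Hence $I_4$ has the same weight as $I_{\rm flux}$, and $I$ takes the form \eqref{two} with
\begin{equation}
I_1=I_{\rm flux}+I_4,\qquad w_0=\frac{20}{d-2},\qquad w_1=w_0+4=\frac{4(d+3)}{d-2}.
\label{w8}
\end{equation}
Here $\hat\N=\N$. The remainder $I_{\rm rest}$ consists of the 4-derivative terms containing $H$, $F_2$ or $H_3$, and of all higher orders. From \eqref{norm},
\begin{equation}
\frac{\|Z\|^2}{\N}=10-d+\frac{(12-d)^2}{d-2}=\frac{4(31-3d)}{d-2}.
\label{z8}
\end{equation}

\subsection{Classical no-go}
\label{sec:o8class}

Classically $I_4=I_{\rm rest}=0$, so \eqref{stat} is exact and gives
\begin{equation}
5(d-1)H^2\N=-I_{\rm flux}\le0 .
\label{cj}
\end{equation}
This is a special case of the no-go of \cite{CJ}. It also shows that the classical limit of a corrected dS solution has $H=F_2=H_3=0$.

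\subsection{Adding $\alpha'$ corrections}
\label{sec:o8corr}

Let the 4-derivative terms be of order $\epsilon$. Since $H$, $F_2$ and $H_3$ vanish with $\epsilon$, we have $I_{\rm rest}=o(\epsilon)$, and \eqref{cj} becomes
\begin{equation}
5(d-1)H^2\N+I_{\rm flux}=-I_4+o(\epsilon).
\end{equation}
For dS, both terms on the left are non-negative, so each is $\mathcal O(\epsilon)$. In the almost-classical scenario, $H^2$ has a non-zero term of order $\epsilon$. (Otherwise it would be determined at an order where the terms neglected in that scenario contribute.) Condition (i) then holds.

To check (ii), we use $\delta I=0$ to write, for any variation $X$,
\begin{equation}
2Q(Z,X)=-4\,\delta_XI_1+\mathcal O(\epsilon).
\end{equation}
Variations of the metric, the dilaton and the brane positions change $I_1$ by $\mathcal O(\epsilon)$. For a variation of $B_2$ or $C_1$ one might expect a term of order $\sqrt\epsilon$. However, $I_0$ and $\N$ do not depend on these fields, so their equations of motion give $\delta_XI_1=-\delta_XI_{\rm rest}=\mathcal O(\epsilon)$. Thus $Q(Z,\cdot\,)=\mathcal O(\epsilon)=o(H)$.

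Substituting \eqref{w8} and \eqref{z8} into \eqref{small}, we conclude that every almost classical dS solution in this class has a mode with
\begin{equation}
\boxed{\;m^2\le-\frac{10(d-1)(d+3)}{31-3d}\,H^2\,\big(1+o(1)\big).\;}
\label{bound8}
\end{equation}
For $d=4$ the coefficient is $\frac{210}{19}$. The bound is independent of the manifold, the strength of the warping and the coefficients of the corrections.

The argument does not cover $F_4$ or $F_6$ flux, whose energies have the weights $w_0+8$ and $w_0+12$. One of these fluxes is therefore necessary for a stable almost classical dS vacuum with only $p_i=8$ sources.

\section{Models with $p_i=6$ and $p_i=8$ sources}
\label{sec:o6}

We now turn to compactifications with a spectator. We first show that dS requires the spectator to be positively curved. We then show that positive curvature leads to a tachyon, both classically and with corrections.

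\subsection{Ansatz}

We take
\begin{equation}
\dd s_{10}^2=\e^{2A}\dd s_d^2+\e^{2B}\dd s^2_{\kappa_n}+\dd s_Y^2 ,
\end{equation}
where $\kappa_n$ is a closed Einstein space with $n\ge2$ and scalar curvature $n(n-1)k$. All fields depend only on $Y$, all fluxes have legs only along $Y$, and all sources wrap $\kappa_n$. We assume that
\begin{equation}
u=A-B
\end{equation}
is bounded, so that $\kappa_n$ does not shrink relative to the external space. This is compatible with singular sources, since a source wrapping both factors gives the same singular part to $A$ and $B$.

The CDT1 model has $(d,n)=(4,5)$ and $k<0$. The CDT2 model has $(d,n)=(4,3)$ and $k<0$. The CDT2-like models of \cite{HJ} have $(d,n)=(4,3)$, any $k$, and $Y=M_2\times S^1$. We put no restriction on $Y$ or on the positions of the sources in it.

Let us define
\begin{equation}
\alpha=(d-1)H^2\e^{-2A},\qquad \beta=(n-1)k\,\e^{-2B},\qquad w=dA+nB-2\phi,\qquad \omega=\sqrt{g_Y}\,\e^{w}.
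\end{equation}
Dropping the volume of $\kappa_n$, the classical functional is
\begin{equation}
I=\int_Y\omega\,\ell,\qquad \ell=-|\nabla w|^2+d|\nabla A|^2+n|\nabla B|^2-d\alpha-n\beta-\R_Y+U .
\label{IY}
\end{equation}
The only property of the fluxes and sources that enters the computation is that $U$ does not depend on $A$ or $B$. The variation $(\delta A,\delta B)=(f/d,-f/n)$ leaves $w$ fixed and gives
\begin{equation}
\int_Y\omega\,\big[\nabla u\cdot\nabla f+(\alpha-\beta)f\big]=0\quad\text{for all }f .
\label{weak}
\end{equation}
Thus $Lu=\alpha-\beta$, where $Lf=\e^{-w}\nabla\cdot(\e^w\nabla f)$. By (A), this equation has no source terms, and $\omega\nabla u$ has no flux into the holes.

\subsection{An obstruction to non-positive curvature}
\label{sec:sign}

Setting $f=1$ in \eqref{weak} shows that $H^2$ and $k$ have the same sign. For the CDT2 ansatz this was found in \cite{HJ}. We now extend it to corrections of any order. For this we take $\kappa_n$ to have constant curvature, which is automatic for $n\le3$.

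On our ansatz, every local covariant term, in the bulk or on a source, equals $\e^{dA+nB}$ times a function of $H^2\e^{-2A}$, $k\e^{-2B}$, derivatives of $A$ and $B$, and the other fields. This holds because the curvature and its covariant derivatives depend only on these quantities in an orthonormal frame. Stationarity under constant shifts of $A$ and of $B$ therefore gives
\begin{equation}
d\cdot I=2H^2\frac{\partial I}{\partial H^2},\qquad n\cdot I=2k\frac{\partial I}{\partial k}.
\end{equation}
Eliminating $I$, we obtain the exact identity
\begin{equation}
\boxed{\;(d-1)H^2\N_d=(n-1)k\,\N_n\;}
\label{sign}
\end{equation}
with
\begin{equation}
\N_d=-\frac{1}{d(d-1)}\frac{\partial I}{\partial H^2},\qquad \N_n=-\frac{1}{n(n-1)}\frac{\partial I}{\partial k}.
\end{equation}

Classically, $\N_d=\int\omega\,\e^{-2A}$ and $\N_n=\int\omega\,\e^{-2B}$. Both integrands are positive, so there is no cancellation that a small correction could exploit. In particular, $\N_d$ and $\N_n$ are positive to all orders in $\epsilon$.

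We conclude that there is no dS solution with $k\le0$, unless the corrections are large enough to reverse the sign of $\N_d$ or $\N_n$. This applies to the CDT1 model with hyperbolic $\kappa_5$ and to the CDT2 model. The numerical solutions of \cite{CDT1,CDT2} have $k<0$ and $H^2>0$. For hyperbolic $\kappa_n$, a local covariant source action could support them only by causing such a reversal.

\subsection{Classical no-go}
\label{sec:o6class}

We now consider a classical dS solution, which must have $k>0$. If $d+n\ge8$, all sources have $p_i=8$ and the only possible fluxes are $F_0$ and $F_2$. Then \eqref{cj} excludes dS. The remaining cases are
\begin{equation}
(d,n)=(4,3),\ (4,2),\ (5,2).
\label{cases}
\end{equation}

For variations $X=(a,b)$ of $(A,B)$, App.~\ref{app:var} shows that
\begin{equation}
Q(X,X')=\int_Y\omega\,\big(d\,a'\,\E_A+n\,b'\,\E_B\big),
\label{QE}
\end{equation}
where
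\begin{align}
\E_A&=L\big[(d-1)a+nb\big]-n\nabla u\cdot\nabla b+(d-2)\alpha a+n\beta b,\label{EA}\\
\E_B&=L\big[da+(n-1)b\big]+d\,\nabla u\cdot\nabla a+d\alpha a+(n-2)\beta b.\label{EB}
\end{align}
The fluxes, the sources and the curvature of $Y$ have dropped out. The constraint \eqref{constraint} is $\E_A=0$.

The smeared argument uses constant $a$ and $b$. This solves the constraint only if $\beta/\alpha$ is constant, which need not be true with backreaction. We instead introduce the ratio of the two local curvatures,
\begin{equation}
E=\frac{\beta}{\alpha}\propto\e^{2u},\qquad \nabla E=2E\nabla u,\qquad LE=2\alpha E(1-E)+4E|\nabla u|^2,
\label{LE}
\end{equation}
and choose
\begin{equation}
\boxed{\;a=-nE,\qquad b=2(d-1)E-d .\;}
\label{trial}
\end{equation}
This is a bounded rescaling of the worldvolume directions. Since $(d-1)a+nb=n(d-1)E-nd$, we find
\begin{equation}
\frac{\E_A}{n}=(d-1)\big[LE-4E|\nabla u|^2\big]-(d-2)\alpha E+\alpha E\big[2(d-1)E-d\big]=0 .
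\end{equation}
The constraint is thus solved exactly. Substituting \eqref{trial} into \eqref{EB} gives
\begin{equation}
\E_B=2(dn-4d-4n+4)E|\nabla u|^2-2(d+2n-2)\alpha E+2n\alpha E^2 .
\end{equation}

To integrate this, we define the positive numbers $\mu_j=\int_Y\omega\,\alpha E^j$. Choosing $f=E^j$ in \eqref{weak} yields
\begin{equation}
2j\int_Y\omega\,E^j|\nabla u|^2=\mu_{j+1}-\mu_j .
\label{moments}
\end{equation}
In particular, $\mu_0=\mu_1$. Since $\mu_{j+2}-2\mu_{j+1}+\mu_j=\int\omega\,\alpha E^j(E-1)^2\ge0$, we also have
\begin{equation}
\mu_3-\mu_2\ \ge\ \mu_2-\mu_1\ \ge\ 0 .
\label{convex}
\end{equation}
With $N=d+n-2$, \eqref{moments} gives
\begin{align}
\int_Y\omega\,\E_B&=-2N\mu_2+d(n-2)(\mu_2-\mu_1),\\
\int_Y\omega\,E\,\E_B&=-2N\mu_2-\tfrac12(4d-4-dn)(\mu_3-\mu_2).
\end{align}
Therefore
\begin{equation}
\frac{Q(X,X)}{n}=-2(d-2)N\mu_2-d^2(n-2)(\mu_2-\mu_1)-(d-1)(4d-4-dn)(\mu_3-\mu_2).
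\label{Qneg}
\end{equation}
In the three cases \eqref{cases}, $4d-4-dn$ equals $0$, $4$ and $6$. Hence the first term in \eqref{Qneg} is negative and the other two are non-positive. The Tachyon Criterion applies.

To bound the mass, let $v=(\mu_2-\mu_1)/\mu_1\ge0$. This is the variance of $E$ with respect to the measure $\varrho$, and it vanishes in the smeared limit. From \eqref{convex} and \eqref{Qneg},
\begin{equation}
Q(X,X)\le-n\mu_1\big[2(d-2)N+Cv\big],\qquad C=4(d-1)(d-3)+(3d-4)n .
\end{equation}
The variation $X_0$ has the same $b$ as $X$ and $a=-nb/(d-2)$. Using $\varrho=\omega\alpha/((d-1)H^2)$ in \eqref{norm}, we obtain
\begin{equation}
\|X_0\|^2=\frac{nN}{d-2}\int_Y\varrho\,b^2=\frac{nN\mu_1}{(d-1)(d-2)H^2}\big[(d-2)^2+4(d-1)^2v\big].
\end{equation}
The criterion \eqref{criterion} then gives
\begin{equation}
m^2\le-\frac{(d-1)(d-2)}{N}\,\frac{2(d-2)N+Cv}{(d-2)^2+4(d-1)^2v}\,H^2 .
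\label{boundgen}
\end{equation}
At $v=0$ the right-hand side is $-2(d-1)H^2$. For $d=4$ this is the known value $-6H^2$ for dS$_4\times S^n$ \cite{CKP}. As $v\to\infty$, it increases monotonically to $-\frac65H^2$, $-\frac76H^2$ and $-\frac{81}{40}H^2$ in the three cases \eqref{cases}.

We have thus shown that every classical dS solution with a spectator has a tachyon with $m^2<-\frac76H^2$. For the CDT2-like models, on any $Y$, the bound reads
\begin{equation}
\boxed{\;m^2\le-\frac65\,\frac{5+9v}{1+9v}\,H^2<-\frac65H^2 .\;}
\label{bound6}
\end{equation}

\subsection{Adding $\alpha'$ corrections}
\label{sec:o6corr}

We again take $\kappa_n$ to have constant curvature, and we allow local corrections of all orders. If the classical limit of a dS solution is itself dS, the tachyon \eqref{boundgen} persists for small $\epsilon$.

Suppose instead that $H\to0$ as $\epsilon\to0$. We make no assumption about the order at which $H^2$ first appears. We normalize the metric on $\kappa_n$ such that $B$ has a finite limit, and we consider fluctuations that are constant on $\kappa_n$. By \eqref{sign}, $k=\mathcal O(H^2)$.

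We now expand $I$ in $H^2$ and $k$, keeping all corrections in the coefficients:
\begin{equation}
I_0=I\big|_{H=k=0},\qquad I_1=k\,\frac{\partial I}{\partial k}\Big|_{H=k=0},\qquad \hat\N=\N_d\big|_{H=k=0},\qquad I_{\rm rest}=\mathcal O(H^4).
\end{equation}
Let $Z$ generate $B\to B+s$, $A\to A-\frac{n}{d-2}s$. By the structure of local terms described in Section \ref{sec:sign}, $\hat\N$ is invariant and \eqref{two} holds with
\begin{equation}
w_0=\frac{2n}{d-2},\qquad w_1=w_0+2=\frac{2N}{d-2},\qquad \frac{\|Z\|^2}{\N}=\frac{nN}{d-2}.
\end{equation}
Condition (i) holds because $I_{\rm rest}=\mathcal O(H^4)$. For (ii), we use $\delta I=0$ to eliminate $\delta I_0$ from $Q(Z,\cdot\,)$. Every remaining term carries a factor $k$ or $H^2$, so $Q(Z,\cdot\,)=\mathcal O(H^2)$. Then \eqref{small} gives
\begin{equation}
m^2\le-2(d-1)H^2\,\big(1+o(1)\big).
\end{equation}

Together with Section \ref{sec:sign}, this excludes stable dS with a constant-curvature spectator to all orders in local corrections. Balancing several orders against each other does not help, since all of them enter $I_0$ with the same weight.

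\section{Conclusions}
\label{sec:concl}

We have shown that backreaction does not rescue any of the models studied in \cite{HJ}. Table \ref{tab} summarizes the results for $d=4$. The no-gos also cover larger classes of models: $F_2$ and $H_3$ fluxes in the O8/D8 case, arbitrary spaces $Y$ and source configurations in the spectator case, and local corrections of all orders when the spectator has constant curvature.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
model & classical & with corrections\\
\hline
CDT1, hyperbolic $\kappa_5$ & no dS \cite{CJ} & no dS, all orders$^*$ (Sec.~\ref{sec:sign})\\
CDT1 and CDT1-like & no dS \cite{CJ} & $m^2\le-\frac{210}{19}H^2$, 4 derivatives$^*$ (Sec.~\ref{sec:o8corr})\\
CDT2 & no dS \cite{HJ} & no dS \cite{HJ}; bulk terms added in Sec.~\ref{sec:sign}\\
CDT2-like & $m^2<-\frac65H^2$\,$^*$ (Sec.~\ref{sec:o6class}) & tachyon, all orders$^*$ (Sec.~\ref{sec:o6corr})\\
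\hline
\end{tabular}
\caption{No-go results including the full backreaction. Entries with a mass bound or a tachyon apply to any dS solution that may exist. An asterisk marks the cases for which \cite{HJ} used the smeared approximation.}
\label{tab}
\end{table}

The results rest on assumptions (A) and (B), which we have not derived from a microscopic description of the O6$^-$ singularity. They therefore say nothing about regimes with large singular holes. The classical bound \eqref{boundgen} involves no expansion. The corrected mass bounds are statements in perturbation theory around a fully backreacted solution. Non-local effects such as Casimir energies \cite{DST} are not covered.

Two directions remain open. In models with only O8/D8 sources, $F_4$ flux supplies the third weight that a dS minimum requires. In models with O6-planes, a stable vacuum must violate the spectator ansatz, for example through flux or intersecting sources on the would-be spectator. The Tachyon Criterion may be useful there too, since it reduces the search for an instability to finding one suitable solution of a single linear equation.

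\appendix

\section{Linearized equations}
\label{app:lin}

Here we prove the Tachyon Criterion. We let the fields depend on $x$ and write
\begin{equation}
\dd s_{10}^2=\e^{2A}\bar g_{\mu\nu}\dd x^\mu\dd x^\nu+g_{mn}(\dd y^m+V^m_\mu\dd x^\mu)(\dd y^n+V^n_\nu\dd x^\nu).
\end{equation}
The field $V_\mu$ and the form potentials with one external leg are connections for the internal gauge transformations $\delta_\lambda$. These comprise the diffeomorphisms of $M$ and the gauge transformations of the forms. We denote the covariant derivative by $D_\mu=\partial_\mu-\delta_{\lambda_\mu}$.

With $\e^\Omega=\sqrt g\,\e^{-2\phi}$, the metric and dilaton terms with external derivatives are $\e^\Omega\big(\hat\R+(D\Omega)^2-\frac14|Dg|^2\big)$, evaluated in the metric $\hat g=\e^{2A}\bar g$. We express $\hat\R$ through $\bar\R$, set $\sigma=\ln\varrho=\Omega+(d-2)A$ and integrate by parts. The Lagrangian becomes
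\begin{equation}
-I+\int_M\varrho\,\Big[(D\sigma)^2+2DA\cdot D\sigma-(d-2)(DA)^2-\tfrac14|Dg|^2\Big]+\ldots
\label{kin}
\end{equation}
The dots are the standard kinetic terms of the forms and D-branes, and terms quadratic in the field strengths of the connections.

Consider the perturbation $X\psi(x)$, with $X\in\mathcal T$, vanishing connections and $\psi$ not constant. The linearized equations fall into four groups.

\paragraph{Traceless external equations.} These are proportional to the left-hand side of \eqref{T} times the traceless part of $\bar\nabla_\mu\bar\nabla_\nu\psi$. They hold because $X\in\mathcal T$.

\paragraph{Mixed equations.} Define
\begin{equation}
\mathcal D\lambda=\delta_\lambda-\Big(\frac{\delta_\lambda\sigma}{d-2}\Big)_{\!A}\ \in\mathcal T .
\label{D}
\end{equation}
This is a gauge transformation followed by the change of $A$ that restores $\varrho$. The terms of \eqref{kin} that are linear in $\lambda_\mu$ are
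\begin{equation}
2\,\partial^\mu\psi\,\Big[\langle X,\delta_{\lambda_\mu}\rangle-\int_M\varrho\,a\,\delta_{\lambda_\mu}\sigma\Big]=2\,\partial^\mu\psi\,\langle X,\mathcal D\lambda_\mu\rangle ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the bilinear form \eqref{norm}. The mixed Einstein equations and the Gauss laws therefore say that $X$ lies in $\mathcal C$, the orthogonal complement of ${\rm im}\,\mathcal D$ in $\mathcal T$.

\paragraph{External trace.} Varying $A$ alone changes $\sigma$ by $(d-2)\delta A$. The second and third terms in the bracket of \eqref{kin} then cancel, and the first does not contribute since $X\in\mathcal T$. The trace equation is thus $\psi\,Q(X,f_A)=0$.

For $X\in\mathcal C$ it holds automatically. Indeed, let $\E_{MN}$ be the linearized Einstein equation. The background matter fields are independent of $x$ and have no external legs, so invariance under external diffeomorphisms gives $\nabla^M\E_{M\mu}=0$ identically. The first two groups imply $\E^\mu{}_\nu=\E\,\delta^\mu_\nu$ and $\E^m{}_\mu=0$. Hence $\partial_\mu\E=0$. Since $\E$ is proportional to the non-constant function $\psi$, it vanishes. This proves
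\begin{equation}
Q(X,f_A)=0\qquad\text{for all }X\in\mathcal C\text{ and all }f.
\label{auto}
\end{equation}

\paragraph{Remaining equations.} Every variation is an element of $\mathcal T$ plus some $f_A$. The remaining equations are therefore
\begin{equation}
\langle X,X'\rangle\,\bar\Box\psi=Q(X,X')\,\psi\qquad\text{for all }X'\in\mathcal T .
\label{eig}
\end{equation}

\medskip
Gauge transformations are null vectors of $Q$. By \eqref{D} and \eqref{auto}, $Q(X,\mathcal D\lambda)=0$ for all $X\in\mathcal C$. So $Q$ is block diagonal with respect to $\mathcal T=\mathcal C\oplus{\rm im}\,\mathcal D$. An eigenvector of $Q|_{\mathcal C}$ with eigenvalue $m^2$ thus solves \eqref{eig}, and all other equations, when $\bar\Box\psi=m^2\psi$.

Such a mode is not pure gauge. For generic $\psi$, a diffeomorphism $\xi_\mu\propto\partial_\mu\psi$ generates traceless external components, and an internal gauge parameter proportional to $\psi$ generates mixed ones. By (B), the lowest eigenvalue is the minimum of $Q(X,X)/\|X\|^2$ on $\mathcal C$.

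Now let $X$ and $X_0$ be as in the criterion, and let $X_c$ be the orthogonal projection of $X_0$ onto $\mathcal C$. The difference $X_c-X$ is a gauge transformation plus some $f_A$. Both $X$ and $X_c$ are $Q$-orthogonal to it, by \eqref{constraint} and \eqref{auto}. Hence
\begin{equation}
Q(X_c,X_c)=Q(X_c,X)=Q(X,X)<0,\qquad 0<\|X_c\|\le\|X_0\| ,
\end{equation}
which proves \eqref{criterion}.

Section \ref{sec:small} uses one more fact. For $H=0$, \eqref{I} gives
\begin{equation}
Q(f_A,f_A)=-d(d-1)\int_M\varrho\,\e^{2A}|\nabla f|^2 ,
\end{equation}
so the non-constant modes of $A$ are non-degenerate. Let $Z\in\mathcal T$ be a null vector of $Q$, with projection $Z_c=Z-\delta_\lambda+f_A$. Then \eqref{auto} forces $f$ to be constant. Since $\int\varrho f\propto\delta_\lambda\N=0$, it vanishes. Thus $Z_c$ is gauge equivalent to $Z$.

\section{Second variation in models with a spectator}
\label{app:var}

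Let $\delta A=a$, $\delta B=b$ and $\chi=\delta w=da+nb$. From \eqref{IY},
\begin{align}
\delta\ell&=-2\nabla w\cdot\nabla\chi+2d\,\nabla A\cdot\nabla a+2n\nabla B\cdot\nabla b+2d\alpha a+2n\beta b,\\
\delta^2\ell&=-2|\nabla\chi|^2+2d|\nabla a|^2+2n|\nabla b|^2-4d\alpha a^2-4n\beta b^2 .
\end{align}
The first and second variations of $I$ are
\begin{equation}
\delta I=\int_Y\omega\,(\chi\ell+\delta\ell),\qquad \delta^2I=\int_Y\omega\,(\chi^2\ell+2\chi\,\delta\ell+\delta^2\ell).
\end{equation}
We subtract from $\delta^2I$ the first variation in the direction $(\chi a,\chi b)$, which vanishes by (A). This removes $\chi^2\ell$, which contains all source terms, and the terms with $\nabla w$. No integration by parts is needed. Using
\begin{equation}
\chi\nabla a-a\nabla\chi=n(b\nabla a-a\nabla b),\qquad \chi\nabla b-b\nabla\chi=-d(b\nabla a-a\nabla b),
\end{equation}
we find
\begin{align}
Q(X,X)=\int_Y\omega\,\Big[&-|\nabla\chi|^2+d|\nabla a|^2+n|\nabla b|^2+dn\,\nabla u\cdot(b\nabla a-a\nabla b)\notag\\
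&+d(d-2)\alpha a^2+n(n-2)\beta b^2+dn(\alpha+\beta)ab\Big].
\end{align}
We now polarize this expression and move the derivatives off $a'$ and $b'$. For the terms with $\nabla u$, we use \eqref{weak} with $f=a'b$ and with $f=ab'$. The result is \eqref{QE}--\eqref{EB}. When $a$ and $b$ are functions of $u$, as in \eqref{trial}, all boundary terms are bounded multiples of the flux of $\omega\nabla u$ and therefore vanish.

\end{document}
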